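\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\A{\mathbb{A}}\def\B{\mathbb{B}}\def\C{\mathbb{C}}\def\E{\mathbb{E}}
\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\Cc{\mathcal{C}}\def\Ec{\mathcal{E}}\def\Fc{\mathcal{F}}\def\Kc{\mathcal{K}}
\def\Nc{\mathcal{N}}\def\Tc{\mathcal{T}}\def\Wc{\mathcal{W}}
\def\1{\mathbf{1}}\def\eps{\varepsilon}
\def\pp{\mathsf{p}}\def\sg{\mathsf{s}}\def\zz{\mathsf{z}}\def\hh{\mathsf{h}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
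\newcommand{\tn}[1]{[\![#1]\!]}

\title{The Monte Carlo complexity of nonlinear wave\\ and Schr\"odinger equations in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when Monte Carlo methods overcome the curse of dimensionality for semilinear wave, beam and Schr\"odinger equations, with data in a weighted Barron class known through point values. Let $\mu$ be the order of the dispersion relation, and $K_\eps$ the frequency beyond which the data are of size $\eps$. On any horizon where the solution stays bounded in the Barron norm, the optimal dimension-free cost of accuracy $\eps$ is $\exp(\Theta(K_\eps^\mu))$. The upper bound is attained by a weighted branching Brownian motion. The lower bound holds for all adaptive randomized algorithms. In particular, nonlinear wave equations with analytic data can be solved at polynomial cost, and no weaker smoothness in this scale suffices. For the Gross--Pitaevskii equation, even analytic data cost $\exp(\Theta(\log^2(1/\eps)))$. We also obtain polynomial cost for analytic solutions of isotropic systems, including the Yang--Mills and compressible Euler equations.
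\end{abstract}

\section{Introduction}

The main numerical reason for writing the solution of a PDE as an expectation is the hope that it can then be computed in high dimension. For semilinear parabolic equations, this has been achieved in two ways.

\smallskip\noindent
-- The branching diffusions of McKean \cite{McKean} yield Monte Carlo estimators for polynomial nonlinearities, when the horizon or the nonlinearity is small; see Henry-Labord\`ere, Oudjane, Tan, Touzi \& Warin \cite{HOTTW}.

\smallskip\noindent
-- The multilevel Picard method has a cost which is polynomial in the dimension $d$ and the inverse accuracy $1/\eps$ on any horizon; see Hutzenthaler et al.\ \cite{HJKNW}. Beretti et al.\ \cite{Beretti} recently obtained polynomial cost for gradient nonlinearities by a related method.

\smallskip
Much less is known for hyperbolic and dispersive equations. Representations go back to Kac \cite{Kac} for the telegraph equation, to Dalang, Mueller \& Tribe \cite{DMT} for waves with a potential, and to Bakhtin \& Mueller \cite{BM} for nonlinear waves on the line. Our starting point is the paper of Henry-Labord\`ere \& Touzi \cite{HLT}. They built branching representations for general constant-coefficient Cauchy problems, and proposed them as a way around the curse of dimensionality for the Klein--Gordon, Yang--Mills, beam and Gross--Pitaevskii equations.

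Their construction needs a smallness condition, and Green functions which are finite measures. For waves this forces $d\le3$, and $d=1$ if the nonlinearity involves the gradient. For the Schr\"odinger equation, they evaluate the data at complex points under a growth condition. The recent works of Chan \& Privault \cite{CP} on waves, and of Fouque, Ichiba \& Lam \cite{FIL} on Dirac equations, concern $d\le3$ and $d=1$ respectively. Fourier cascades in the manner of Le Jan \& Sznitman \cite{LJS} make sense in every dimension, but take the Fourier transform of the data as input. To our knowledge, it has remained open whether any of these equations can be solved at polynomial cost from the values of the data.

We answer this question for spectral Barron classes, which are a standard dimension-free measure of smoothness \cite{Barron,CLLZ}. The data satisfy $\int w(|\xi|)\,|\hat f|(d\xi)\le M$ for a weight $w$, and $K_\eps$ is defined by $w(K_\eps)=1/\eps$. Theorem \ref{thm:main} states that the least number $\Nc(\eps,d)$ of evaluations needed for accuracy $\eps$ obeys
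\[
\exp\big(c\min\{d,K_\eps^\mu\}\big)\;\le\;\Nc(\eps,d)\;\le\;\exp\big(CK_\eps^\mu\big).
\]
There is no smallness condition on the horizon, the data or the nonlinearity. The exact order of $\log\sup_d\Nc(\eps,d)$ is therefore as follows.
\begin{center}
\begin{tabular}{l|cc}
 & wave, Klein--Gordon ($\mu=1$) & Schr\"odinger, beam ($\mu=2$)\\ \hline
analytic, $w=e^{\rho r}$ & $\log(1/\eps)$ & $\log^2(1/\eps)$\\
Gevrey, $w=\exp(\rho r^{1/s})$, $s>1$ & $\log^s(1/\eps)$ & $\log^{2s}(1/\eps)$\\
finite smoothness, $w=(1+r)^s$ & $\eps^{-1/s}$ & $\eps^{-2/s}$
\end{tabular}
\end{center}
Only the upper left entry is a polynomial cost. Even there, the exponent must grow at least linearly with the horizon. Hence no representation can keep a dimension-free variance and cost for long times.

The upper bound is proved in Section \ref{sec:upper}. We replace each Green function by a polynomial in the heat semigroup, run at a speed adapted to the frequency carried by the particle. Long horizons are reached by continuing analytically in the time at which the nonlinearity is switched off. The conformal map used for this is borrowed from Barvinok's interpolation method \cite{Barvinok}.

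The lower bound is proved in Section \ref{sec:lower}. Analytic data cannot be hidden in a small region, so we hide a chirp under a sparse Gaussian noise. Our rank inequality is in the spirit of Vyb\'{\i}ral \cite{Vybiral}. Gaussian masking against adaptive queries is a known device, see for instance \cite{MSW}. The main new point is a small set of frequencies which controls all short exponential sums at once. It combines the rank of perturbed identity matrices \cite{Alon} with the net argument of Haussler \& Welzl \cite{HW}.

In Section \ref{sec:further} we extend the polynomial bound to isotropic analytic systems, which may be quasilinear. There we sample the Cauchy--Kovalevskaya series. Particles carrying derivatives appear in Nguwi, Penent \& Privault \cite{NPP}, and random contraction of derivative tensors in Shi et al.\ \cite{STDE}. Section \ref{sec:ex} returns to the equations considered in \cite{HLT}.

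These are results on the order of the complexity. The constant $C$ grows quickly with the horizon, and we make no claim of practical efficiency. We do not determine $\Nc(\eps,d)$ when $d$ is much smaller than $K_\eps^\mu$.

\section{Semilinear Cauchy problems and their complexity}

\subsection{Duhamel's formula}

Let $b$ be a real polynomial of degree $q\ge1$, nonnegative on $\R_+$. Let $P$ be a polynomial without constant or linear terms; $P=0$ is allowed. We consider one of the following problems on $[0,T]\times\R^d$:
\begin{align}
\partial_t^2u+b(-\Delta)u&=P(u,\partial_1u,\dots,\partial_Hu), & u(0)&=u_0,\quad\partial_tu(0)=u_1,\label{W}\\
i\partial_tu-b(-\Delta)u&=P(u,\bar u), & u(0)&=u_0.\label{S}
\end{align}
In \eqref{W}, $u$ and $P$ are real, and we set $\omega:=\sqrt b$ and $\mu:=q$. In \eqref{S}, $u$ is complex, and we set $\omega:=b$, $\mu:=2q$ and $H:=0$. The polynomials $b,P$ and the integer $H\ge0$ stay fixed while $d>H$ varies.

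For \eqref{W}, put
\[
U:=(u,\partial_1u,\dots,\partial_Hu,0),\qquad f:=(u_0,\partial_1u_0,\dots,\partial_Hu_0,u_1),\qquad F:=(0,\dots,0,P).
\]
For \eqref{S}, put $U:=(\Re u,\Im u)$, $f:=(\Re u_0,\Im u_0)$ and $F:=(\Im P,-\Re P)$. Let $p$ be the length of these vectors. In both cases Duhamel's formula reads
\begin{equation}\label{Duh}
U(t)=S(t)f+\int_0^tS(t-s)F(U(s))\,ds,
\end{equation}
where $S(t)$ is a matrix of Fourier multipliers. Write $\omega=\omega(|\xi|^2)$. For \eqref{S}, the diagonal symbols are $\cos t\omega$ and the others are $\pm\sin t\omega$. For \eqref{W}, the first $H+1$ diagonal symbols are $\cos t\omega$, the last column is $(1,i\xi_1,\dots,i\xi_H,0)^\top\omega^{-1}\sin t\omega$, and the other entries vanish.

Each symbol is an entire function $S_{aa'}(t,z)$ evaluated at $z(\xi):=(|\xi|^2,\xi_1,\dots,\xi_H)$. For $t\in[0,T]$ and $\kappa\ge1$, we have
\begin{equation}\label{symb}
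\sup_{\xi\in\R^d}|S_{aa'}(t,z(\xi))|\le C,\qquad |S_{aa'}(t,z)|\le Ce^{Ct\kappa^\mu}\quad\text{if }|z_0|\le\kappa^2,\ |z_1|,\dots,|z_H|\le\kappa .
\end{equation}
The first bound holds because $|\xi|/\omega$ is bounded at infinity. For the second, note that $|\omega(z_0)|\le\bar\omega:=C\kappa^\mu$. The power series then give $|\cos t\omega|,|\sin t\omega|\le e^{t\bar\omega}$ and $|\omega^{-1}\sin t\omega|\le e^{t\bar\omega}/\bar\omega$.

\subsection{Barron data}

Let $\B$ be the space of functions $f(x)=\int e^{i\xi\cdot x}\hat f(d\xi)$, where $\hat f$ is a finite complex measure on $\R^d$. We set
\[
\|f\|:=|\hat f|(\R^d),\qquad \|f\|_w:=\int w(|\xi|)\,|\hat f|(d\xi),
\]
and we sum over components for vectors. The space $(\B,\|\cdot\|)$ is a Banach algebra, and $\sup|f|\le\|f\|$. By \eqref{symb} and dominated convergence, $S(t)$ is strongly continuous on $\B^p$, with a bound independent of $d$.

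\begin{Assumption}\label{ass:w}
The weight $w:\R_+\to[1,\infty)$ is continuous and increasing, $w(0)=1$, $\log w$ is concave, and $\inf_{r\ge1}w(2r)/w(r)>1$.
\end{Assumption}

All the weights in the introduction satisfy this assumption. It implies that
\begin{equation}\label{wprop}
w(r+r')\le w(r)w(r'),\qquad w(r)\le w(1)^r\ \text{ for } r\ge1,\qquad \lim_{\kappa\to\infty}\,\sup_{r\ge1}\frac{w(r)}{w(\kappa r)}=0 .
\end{equation}
Fix arbitrary $M,T>0$. We denote by $\Fc_d$ the set of data $f$, of the form above, such that $\|f\|_w\le M$ and \eqref{Duh} has a solution $U\in C([0,T],\B^p)$ with $\sup_t\|U(t)\|\le M$. Only the unweighted norm of the solution is constrained. In Sections 2 to 4, $c$ and $C$ denote positive constants which depend only on the equation, $w$, $M$ and $T$. They never depend on $d$.

\begin{Example}
A ridge function $g(e\cdot x)$ with $|e|\le1$ has norm at most $\|g\|_w$. The Gaussians $\exp(-x\cdot\Sigma x)$ with $\Sigma\ge0$ and $\operatorname{tr}\Sigma\le1$ have uniformly bounded norms. One may take products, and convex combinations of any number of translates. Thus the data can depend on all $d$ variables. By Lemma \ref{lem:stab} below, $\Fc_d$ contains all data with $\|f\|_w\le c$.
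\end{Example}

\subsection{Monte Carlo complexity}

A randomized algorithm evaluates $f$ exactly at successive points of $\R^d$, and then returns an estimate of $U(T,x)$ at a given $x$. Each point, the decision to stop and the estimate are measurable functions of the previous values and of an independent random seed. Let $\Nc(\eps,d)$ be the infimum of the worst-case expected number of evaluations, over all algorithms with root mean square error at most $\eps$ for every $f\in\Fc_d$. By translation invariance, it does not depend on $x$. Recall that $w(K_\eps)=1/\eps$.

\begin{Theorem}\label{thm:main}
Under Assumption \ref{ass:w}, there are positive constants $c,C,\eps_0,d_0$ such that for all $\eps\le\eps_0$:

{\rm(i)} $\Nc(\eps,d)\le\exp(CK_\eps^\mu)$ for all $d>H$, and this is achieved with at most $d\exp(CK_\eps^\mu)$ operations;

{\rm(ii)} $\Nc(\eps,d)\ge\exp\big(c\min\{d,K_\eps^\mu\}\big)$ for all $d\ge d_0$.
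\end{Theorem}

An operation is an arithmetic operation, a comparison, an evaluation of an elementary function, or a scalar uniform or Gaussian draw. The two parts are proved in Sections \ref{sec:upper} and \ref{sec:lower}. They settle polynomial and weak tractability, in the sense of \cite{NW}.

\begin{Corollary}
{\rm(i)} $\Nc(\eps,d)$ is bounded by a polynomial in $d$ and $1/\eps$ if and only if $\mu=1$ and $w(r)\ge e^{\rho r}$ for some $\rho>0$ and all $r$.

{\rm(ii)} Let $w(r)=(1+r)^s$. If $s>\mu$, then $\log^+\Nc(\eps,d)=o(d+1/\eps)$. If $s\le\mu$, then $\Nc(1/d,d)\ge e^{cd}$ for large $d$.
\end{Corollary}

\begin{proof}
Suppose that a polynomial bound holds, and take $d=\lceil K_\eps^\mu\rceil$. We get $cK^\mu\le C\log K+C\log w(K)$ for all large $K$. Since $r^{-1}\log w(r)$ is nonincreasing, this forces $\mu=1$ and $\inf_rr^{-1}\log w(r)>0$. The other claims follow by inserting the value of $K_\eps$ in Theorem \ref{thm:main}.
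\end{proof}

\section{Branching Brownian representation in arbitrary dimension}\label{sec:upper}

\subsection{Frequency decomposition of the data}

We first construct frequency cutoffs which can be evaluated by Monte Carlo. We use the same notation for a symbol and its Fourier multiplier.

\begin{Lemma}\label{lem:filter}
For $\kappa>0$ and an integer $\nu\ge1$, there is a radial Borel function $\varphi_\kappa$ with $\1_{\{|\xi|\le\kappa\}}\le\varphi_\kappa\le\1_{\{|\xi|\le2\kappa\}}$ and the following property. For every real $g\in\B$ and every $x$, the value $(\varphi_\kappa g)(x)$ can be estimated from $(\nu+1)11^\nu$ values of $g$, with root mean square error at most $2e^{-\nu/18}\|g\|$.
\end{Lemma}

\begin{proof}
The function $y(\xi):=(2/3)^{|\xi|^2/\kappa^2}$ is the characteristic function of a centered Gaussian vector $Z$. Let
\[
B(y):=\sum_{j\ge\nu/2}\binom\nu jy^j(1-y)^{\nu-j}=:\sum_{j=0}^\nu B_jy^j,\qquad\text{so that}\quad\sum_j|B_j|\le3^\nu .
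\]
Set $\varphi_\kappa:=B(y(\xi))$ on $\{\kappa<|\xi|\le2\kappa\}$, $\varphi_\kappa:=1$ on $\{|\xi|\le\kappa\}$, and $\varphi_\kappa:=0$ elsewhere. On the last two regions we have $y\ge2/3$ and $y\le1/3$ respectively. Hoeffding's inequality therefore gives $|\varphi_\kappa-B(y)|\le e^{-\nu/18}$ everywhere. Hence $\sum_jB_jg(x+\sqrt jZ)$ has bias at most $e^{-\nu/18}\|g\|$ and modulus at most $3^\nu\|g\|$. Average $11^\nu$ independent copies, and note that $3/\sqrt{11}<e^{-1/18}$.
\end{proof}

Let $K\ge1$ be a power of two, and let $\kappa_0\ge1$ be a constant to be fixed below. We define
\[
f_0:=\varphi_{\kappa_0}f,\qquad f_k:=(\varphi_{2k\kappa_0}-\varphi_{k\kappa_0})f\quad\text{for }k=1,2,4,\dots,K,
\]
and $f_k:=0$ for all other $k\ge1$. These multipliers are nonnegative and add up to $\varphi_{2K\kappa_0}\le1$. The measure $\hat f_k$ is carried by $\{k\kappa_0\le|\xi|\le4(1+k)\kappa_0\}$. All the estimates below are uniform in $\nu$, which will be chosen last.

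\subsection{An expansion on the whole time interval}

Let $\A$ be the space of sequences $V=(V_k)_{k\ge0}$ in $\B$ with $\|V\|_\A:=\sum_kw(k)\|V_k\|<\infty$. By \eqref{wprop}, it is a Banach algebra for the product $(VV')_k:=\sum_{j\le k}V_jV'_{k-j}$. We identify $\B$ with the sequences supported at $k=0$, and let $S(t)$ act termwise. The map $V\mapsto\sum_kV_k$ is a contractive algebra homomorphism from $\A$ to $\B$ which commutes with $S(t)$.

For $g\in\A^p$ and a bounded measurable function $\chi:[0,T]\to\C$, consider
\begin{equation}\label{coupled}
V(t)=S(t)g+\int_0^t\chi(s)S(t-s)F(V(s))\,ds .
\end{equation}
By Gronwall's lemma, this equation has at most one solution in $C([0,T],\A^p)$. If $g=f\in\Fc_d$ and $\chi=\1_{[0,\tau]}$, the solution is
\[
U^\tau(t):=S(t)f+\int_0^{t\wedge\tau}S(t-s)F(U(s))\,ds,\qquad\text{and}\qquad\sup_{\tau,t\le T}\|U^\tau(t)\|\le C .
\]

\begin{Lemma}\label{lem:stab}
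There is a constant $\eta\in(0,1]$ with the following property. Let $f\in\Fc_d$, $\tau\in[0,T]$ and
$\delta:=\|g-f\|_\A+\|\chi-\1_{[0,\tau]}\|_{L^1}<\eta$.
Then \eqref{coupled} has a solution, and $\sup_t\|V(t)-U^\tau(t)\|_\A\le C\delta$. On this set, $V$ depends holomorphically on $\chi$.
\end{Lemma}

\begin{proof}
Start the Picard iteration at $V^0:=U^\tau$. Then $\|V^1(t)-V^0(t)\|_\A\le C\delta$. The Lipschitz constant of $F$ on a given ball of $\A^p$ does not depend on $d$. As long as the iterates stay within distance $1$ of $U^\tau$, induction gives
\[
\|V^{j+1}(t)-V^j(t)\|_\A\le\frac{C\delta}{j!}\Big(C\int_0^t|\chi(s)|\,ds\Big)^j .
\]
These bounds add up to at most $C\delta e^{C(T+1)}$, which is less than $1$ for small $\eta$. So the iterates converge, uniformly in $\chi$. Each iterate is a continuous polynomial in $\chi$, which gives the last claim.
\end{proof}

For $\beta>0$, we shall use the map
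\begin{equation}\label{psi}
\psi_\beta(\zeta):=-\beta\log\big(1-(1-e^{-1/\beta})\zeta\big),\qquad|\zeta|\le\varrho:=\frac{1-e^{-1-1/\beta}}{1-e^{-1/\beta}} .
\end{equation}
Here $\varrho>1$, $\psi_\beta(0)=0$ and $\psi_\beta(1)=1$. On this disc, $-\beta\log2\le\Re\psi_\beta\le1+\beta$ and $|\Im\psi_\beta|\le\pi\beta/2$. Thus $\psi_\beta$ takes its values within distance $2\beta$ of $[0,1]$.

\begin{Proposition}\label{prop:exp}
There are constants $\kappa_0,C_1$ and step functions $(\chi_j)_{j\ge1}$ on $[0,T]$ with $|\chi_j|\le C$, all independent of $d,f,K,\nu$, with the following property. Define $U_n=(U_{n,k})_{k\ge0}$ by identifying the powers of $\zeta$ in \eqref{coupled}, with
\[
g=(f_k)_{k\ge0},\qquad\chi=\sum_{j\ge1}\chi_j\zeta^j,\qquad V=\sum_{n\ge0}U_n\zeta^n .
\]
Then, for all $f\in\Fc_d$,
\begin{equation}\label{trunc}
\Big\|U(T)-\sum_{n\le C_1K}\ \sum_{k\le K}U_{n,k}(T)\Big\|\le\frac C{w(K)} .
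\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} From the supports of the $\hat f_k$, we have
\[
\|g-f\|_\A=\|f-f_0\|+\sum_{k\ge1}w(k)\|f_k\|\le\frac M{w(\kappa_0)}+M\sup_{r\ge1}\frac{w(r)}{w(\kappa_0r)} .
\]
Using \eqref{wprop}, we fix $\kappa_0$ so that this is less than $\eta/2$.

{\bf 2.} Consider the Bernstein polynomial with values in $L^1([0,T])$,
\[
\Theta(z):=\sum_{j=0}^m\binom mjz^j(1-z)^{m-j}\,\1_{[0,jT/m]},\qquad z\in\C .
\]
It satisfies $\Theta(0)=0$ and $\Theta(1)=1$. For $z\in[0,1]$, the variance of the binomial law gives $\|\Theta(z)-\1_{[0,zT]}\|_{L^1}\le T/(2\sqrt m)$. Fix $m$ so that this is less than $\eta/4$. By uniform continuity, we can then fix $\beta>0$ such that, for each $|\zeta|\le\varrho$, the function $\Theta(\psi_\beta(\zeta))$ is at distance less than $\eta/2$ from some $\1_{[0,\tau]}$. We define the $\chi_j$ by $\Theta(\psi_\beta(\zeta))=\sum_{j\ge1}\chi_j\zeta^j$. They are step functions, and are uniformly bounded by Cauchy's estimate.

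{\bf 3.} By Lemma \ref{lem:stab} and uniqueness, the solution of \eqref{coupled} with $\chi=\Theta(\psi_\beta(\zeta))$ is holomorphic in $|\zeta|<\varrho$ and bounded by $C$. Hence
\[
\sum_kw(k)\|U_{n,k}(T)\|\le C\varrho^{-n}.
\]
The terms omitted in \eqref{trunc} thus have total norm at most $C/w(K)+C\varrho^{-C_1K}$. By \eqref{wprop}, this is at most $C/w(K)$ for a large constant $C_1$.

Finally, take $\zeta=1$ and sum over $k$. We see that $\sum_{n,k}U_{n,k}$ solves \eqref{Duh} with data $\varphi_{2K\kappa_0}f$. These data are within $M/w(K)$ of $f$, and also within $\eta/2$ of $f$ by Step 1. Lemma \ref{lem:stab} with $\tau=T$ concludes the proof.
\end{proof}

\subsection{The branching mechanism}

Write $F^a(U)=\sum_{r\ge2}\sum_{a_1,\dots,a_r}F^a_{a_1\dots a_r}U^{a_1}\cdots U^{a_r}$. We use finite plane rooted trees $\Tc$, whose vertices are called particles. The root is $o$, the parent of $v$ is $v_-$, and $\Kc$ is the set of particles without children. A particle has at most $\deg F$ children. The trees are marked as follows:
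\begin{itemize}
\item each particle has a pair of types $(a_v,a'_v)\in\{1,\dots,p\}^2$;
\item each $v\in\Kc$ has an integer label $k_v\ge0$, with $\sum_{v\in\Kc}k_v\le K$;
\item each $v\notin\Kc$ has an integer order $n_v\ge1$, with $\sum_{v\notin\Kc}n_v\le C_1K$.
\end{itemize}
Let $\T_K$ be the set of these marked trees. Each has at most $CK$ particles. There are at most $4^j$ plane trees with $j$ vertices, and at most $2^{j+l}$ lists of $j$ nonnegative integers with sum at most $l$. Hence $|\T_K|\le e^{CK}$.

Each $v\notin\Kc$ receives a time $s_v\in[0,T]$. We set $s_v:=0$ for $v\in\Kc$, $s_{o_-}:=T$, and we call $\ell_v:=s_{v_-}-s_v$ the lifetime of $v$. With ${\rm e}_a$ denoting canonical basis vectors, let
\[
A(\Tc,s):=\1_{\{\ell_v\ge0\text{ for all }v\}}\prod_{v\notin\Kc}\chi_{n_v}(s_v)\,F^{a'_v}_{(a_{v'})_{v'\text{ child of }v}}\;{\rm e}_{a_o}.
\]
Then $|A|\le e^{CK}$. Iterating the recursion which defines $U_{n,k}$, we find that the double sum in \eqref{trunc}, evaluated at $x$, equals
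\begin{equation}\label{trees}
\sum_{\Tc\in\T_K}\int A(\Tc,s)\int\prod_{v\in\Tc}S_{a_va'_v}\big(\ell_v,z(\xi_v)\big)\prod_{v\in\Kc}e^{i\xi_v\cdot x}\hat f^{\,a'_v}_{k_v}(d\xi_v)\;ds .
\end{equation}
Here, for $v\notin\Kc$, $\xi_v$ is the sum of the frequencies of the children of $v$.

In the same way, set $\kappa_v:=4(1+k_v)\kappa_0$ for $v\in\Kc$, and define $\kappa_v$ for $v\notin\Kc$ by summing over the children. Then $|\xi_v|\le\kappa_v\le\kappa_o\le CK$ in \eqref{trees}. The lifetimes along the ancestral line of each $v\in\Kc$ add up to $T$. When they are nonnegative, this gives the key estimate
\begin{equation}\label{action}
\sum_{v\in\Tc}\ell_v\kappa_v^\mu\;\le\;\kappa_o^{\mu-1}\sum_{v\in\Tc}\ell_v\kappa_v\;=\;T\kappa_o^\mu\;\le\;CK^\mu .
\end{equation}

Finally, the particles move. Let $\sigma_v:=1/(4\kappa_v)$, and let $\alpha=(\alpha_{v,h})_{v\in\Tc,\,0\le h\le H}$ be a multi-index. Given $(\Tc,\alpha)$, we draw independent Gaussian vectors $Z_v$ and define the positions $X_v$ by
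\begin{equation}\label{X}
Z_v\sim N\Big(\sigma_v\sum_{h=1}^H\alpha_{v,h}{\rm e}_h,\ 2\sigma_v^2\alpha_{v,0}I_d\Big),\qquad X_{o_-}:=x,\qquad X_v:=X_{v_-}+Z_v .
\end{equation}

\subsection{Probabilistic representation}

\begin{Theorem}\label{thm:rep}
There are a random tree $\Tc\in\T_K$, a random multi-index $\alpha$ and a random weight $\Wc\in\C^p$, whose joint law does not depend on $d,f,x,\nu$, such that $|\Wc|\le e^{CK^\mu}$ and
\[
\Big|U(T,x)-\E\Big[\Wc\prod_{v\in\Kc}f^{a'_v}_{k_v}(X_v)\Big]\Big|\le\frac C{w(K)}\qquad\text{for all }f\in\Fc_d,\ x\in\R^d .
\]
Here the positions are given by \eqref{X}, conditionally on $(\Tc,\alpha,\Wc)$.
\end{Theorem}

\begin{proof}
{\bf 1.} Fix $(\Tc,s)$ with nonnegative lifetimes. Introduce the variables
\[
y_{v,0}:=1-e^{-\sigma_v^2|\xi_v|^2},\qquad y_{v,h}:=1-e^{i\sigma_v\xi_{v,h}},\quad1\le h\le H .
\]
There are at most $CK$ of them, and they have modulus at most $1/4$ in \eqref{trees}. The product of symbols in \eqref{trees} equals
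\[
\Psi(y):=\prod_{v\in\Tc}S_{a_va'_v}\Big(\ell_v,\,-\sigma_v^{-2}\log(1-y_{v,0}),\,\big(-i\sigma_v^{-1}\log(1-y_{v,h})\big)_{1\le h\le H}\Big).
\]
The function $\Psi$ is holomorphic on the unit polydisc. On the polydisc of radius $1/2$, the logarithms have modulus at most $1$. So \eqref{symb} with $\kappa=4\kappa_v$, together with \eqref{action}, gives $|\Psi|\le e^{CK^\mu}$ there.

{\bf 2.} Let $\Psi_J$ be the Taylor polynomial of $\Psi$ of total degree $J$. Cauchy's estimate for $\zeta\mapsto\Psi(\zeta y)$ gives $|\Psi-\Psi_J|\le2^{-J}e^{CK^\mu}$ on the polydisc of radius $1/4$. Since $\|f_k\|\le M$, replacing $\Psi$ by $\Psi_J$ changes \eqref{trees} by at most $2^{-J}e^{CK^\mu}$. We take $J=\lceil C_2K^\mu\rceil$, with $C_2$ so large that this is at most $w(1)^{-K}\le1/w(K)$.

The polynomial $\Psi_J$ has at most $2^{J+CK}$ monomials, with coefficients bounded by $2^Je^{CK^\mu}$. Expanding each variable as $y=1-(1-y)$, we obtain
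\[
\Psi_J(y)=\sum_{|\alpha|\le J}\gamma_\alpha(\Tc,s)\,(1-y)^\alpha,\qquad\sum_\alpha|\gamma_\alpha(\Tc,s)|\le e^{CK^\mu}.
\]

{\bf 3.} By \eqref{X}, for fixed $\alpha$,
\[
(1-y)^\alpha=\E\exp\Big(i\sum_{v\in\Tc}\xi_v\cdot Z_v\Big)=\E\exp\Big(i\sum_{v\in\Kc}\xi_v\cdot(X_v-x)\Big).
\]
So the inner integral of \eqref{trees}, with $(1-y)^\alpha$ in place of the symbols, equals $\E\prod_{v\in\Kc}f^{a'_v}_{k_v}(X_v)$. Now draw $\Tc$ uniformly in $\T_K$. Then draw $s$ uniformly in $[0,T]^{\Tc\setminus\Kc}$, and $\alpha$ uniformly among the multi-indices with $|\alpha|\le J$. The weight
\[
\Wc:=|\T_K|\;T^{|\Tc\setminus\Kc|}\;\#\{\alpha':|\alpha'|\le J\}\;\gamma_\alpha(\Tc,s)\,A(\Tc,s)
\]
has the required properties, by Proposition \ref{prop:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
Estimate each factor $f^{a'_v}_{k_v}(X_v)$ by Lemma \ref{lem:filter}. Project the estimate onto $[-M,M]$, which contains the true value. There are at most $CK$ factors, so the random variable of Theorem \ref{thm:rep} changes by at most $e^{CK^\mu}e^{-\nu/18}$ in $L^2$. This is at most $1/w(K)$ for $\nu=\lceil C_3K^\mu\rceil$, with $C_3$ large.

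The resulting estimator is bounded by $e^{CK^\mu}$ and uses at most $e^{CK^\mu}$ values of $f$. By \eqref{wprop}, the average of $e^{C'K^\mu}$ independent copies has root mean square error at most $C/w(K)$, for a large constant $C'$. Let $K$ be the smallest power of two which makes this at most $\eps$. The last property in \eqref{wprop} gives $K\le CK_\eps$.

The set $\T_K$ can be listed in $e^{CK}$ operations. The $\chi_j$ and the $\gamma_\alpha$ are obtained from truncated power series of elementary functions, in $e^{CK^\mu}$ operations. Each Gaussian vector costs $O(d)$ operations.
\end{proof}

\begin{Remark}
The algorithm tolerates errors of size $e^{-CK_\eps^\mu}$ in the values of $f$. For \eqref{W}, the difference quotients of $u_0$ converge to $\partial_hu_0$ uniformly on $\Fc_d$. Hence values of $u_0$ and $u_1$ alone suffice.
\end{Remark}

\section{Lower bounds for all Monte Carlo methods}\label{sec:lower}

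We construct two random trigonometric polynomials in $m$ variables which cannot be told apart from $2^m$ values. We then show that the linear flow separates them.

\subsection{Short exponential sums}

Let $Q:=2^{16}$, $L:=2^m$, $\Omega:=\{0,\dots,Q-1\}^m$ and $\Omega^*:=\{-2Q,\dots,2Q\}^m$. We denote by $\Ec$ the set of functions on $\Z^m$ of the form
\begin{equation}\label{expsum}
\pp(k)=\sum_{j=1}^L\lambda_je^{ik\cdot\theta_j},\qquad\lambda_j\in\C,\ \theta_j\in\C^m .
\end{equation}
For $\pp\in\Ec$ and $k_0\in\Z^m$, every matrix with entries $\pp(k_0+k-l)$ has rank at most $L$. Our signal is the chirp
\[
\sg(\theta):=Q^{-2m}\sum_{k,l\in\Omega}e^{-i\pi|k-l|^2/Q}\,e^{i(k-l)\cdot\theta},\qquad\text{for which}\quad\|\sg\|\le1 .
\]

\begin{Lemma}\label{lem:chirp}
For $\pp$ as in \eqref{expsum}, we have $\big|\sum_j\lambda_j\sg(\theta_j)\big|\le L^{1/2}Q^{-m/2}\max_{\Omega-\Omega}|\pp|$.
\end{Lemma}

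\begin{proof}
The sum equals $Q^{-2m}\sum_{k,l}\Gamma_{kl}\Pi_{kl}$, where $\Gamma_{kl}:=e^{-i\pi|k-l|^2/Q}$ and $\Pi_{kl}:=\pp(k-l)$. Up to diagonal unitary factors, $\Gamma$ is the Fourier matrix $(e^{2i\pi k\cdot l/Q})$. Its operator norm is therefore $Q^{m/2}$. Since $\Pi$ has rank at most $L$, its trace norm is at most $L^{1/2}$ times its Hilbert--Schmidt norm. The latter is at most $Q^m\max_{\Omega-\Omega}|\pp|$. The claim follows by duality of the operator and trace norms.
\end{proof}

The next lemma provides a set of about $40^m$ frequencies which controls every $\pp\in\Ec$ on the much larger set $\Omega-\Omega$. We use Warren's theorem \cite{Warren}, in the form given in \cite{GJ}: a list of $B$ real polynomials of degree at most $n$ in $r$ variables takes at most $(8enB)^r$ sign vectors in $\{-1,0,1\}^B$.

\begin{Lemma}\label{lem:net}
There is a set $\Lambda\subset\Omega^*$ with $|\Lambda|\le Cm^2L^35^m$, for an absolute constant $C$, such that
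\[
\max_{\Omega-\Omega}|\pp|\le L\max_\Lambda|\pp|\qquad\text{for all }\pp\in\Ec .
\]
\end{Lemma}

\begin{proof}
By homogeneity, it suffices to find $\Lambda$ which meets $E_\pp:=\{k\in\Omega^*:|\pp(k)|\ge1\}$ whenever $|\pp(k_0)|=L$ for some $k_0\in\Omega-\Omega$.

{\bf 1.} We first show that such a set $E_\pp$ is large. Let $k_1,\dots,k_{L+1}$ be independent and uniform on $\Omega$. The matrix $(\pp(k_0+k_i-k_j))_{1\le i,j\le L+1}$ is singular, so it is not strictly diagonally dominant. Its diagonal entries have modulus $L$. Hence some off-diagonal entry has modulus at least $1$. A union bound gives
\[
\P[k_0+k_1-k_2\in E_\pp]\ge\frac1{L(L+1)}\ge\frac1{2L^2}.
\]
Each value of $k_1-k_2$ has probability at most $Q^{-m}$. Since $|\Omega^*|\le(5Q)^m$, we obtain $|E_\pp|/|\Omega^*|\ge5^{-m}/(2L^2)$.

{\bf 2.} We next count the sets $E_\pp$. For $k\in\Omega^*$, the quantity $|\pp(k)|^2-1$ is a polynomial of degree at most $4Qm+2$ in $L(4m+2)$ real variables. These are the real and imaginary parts of the $\lambda_j$ and of the $e^{\pm i\theta_{j,h}}$. By Warren's theorem, there are at most $e^{CLm^2}$ distinct sets $E_\pp$.

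{\bf 3.} Draw $n$ independent uniform points in $\Omega^*$. The probability that they miss one of the sets of Step 1 is at most $\exp\big(CLm^2-n5^{-m}/(2L^2)\big)$. This is less than $1$ for some $n\le C'm^2L^35^m$.
\end{proof}

\subsection{Hiding the chirp}

Let $\zeta=(\zeta_k)_{k\in\Lambda}$ be independent standard complex Gaussian variables, and define
\[
\zz(\theta):=\frac{2^{-m}}{|\Lambda|}\sum_{k\in\Lambda}\zeta_ke^{ik\cdot\theta},\qquad\hh_\pm:=\pm\sg+\zz .
\]
The noise is small in the Barron norm: $\E\|\zz\|\le2^{-m}$.

\begin{Proposition}\label{prop:hide}
Consider an adaptive randomized algorithm which makes at most $L$ evaluations at points of $\C^m$. The total variation distance between the laws of its outputs on $\hh_+$ and on $\hh_-$ tends to $0$ as $m\to\infty$, uniformly over all such algorithms.
\end{Proposition}

\begin{proof}
Write $\zz(\theta)=v(\theta)\cdot\zeta$, where $v(\theta):=2^{-m}|\Lambda|^{-1}(e^{ik\cdot\theta})_{k\in\Lambda}$. By Lemmas \ref{lem:chirp} and \ref{lem:net}, for any $L$ points and coefficients,
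\begin{equation}\label{CM}
\Big|\sum_j\lambda_j\sg(\theta_j)\Big|\le\eta_m\Big|\sum_j\lambda_jv(\theta_j)\Big|,\qquad\eta_m:=L^{3/2}Q^{-m/2}2^m|\Lambda|\le Cm^2\big(5\cdot2^{-5/2}\big)^m .
\end{equation}
Note that $\eta_m\to0$.

By conditioning on the seed, we may assume that the algorithm is deterministic. Let $\theta_1,\theta_2,\dots$ be its points. Suppose that $v(\theta_j)$ is a linear combination of the previous vectors. By \eqref{CM}, $\sg$ satisfies the same linear relation. The answer is then the same function of the previous answers under both signs, and we may skip this evaluation.

Apply the Gram--Schmidt procedure to the remaining vectors. We get orthonormal vectors $e_j=\sum_{l\le j}\lambda_{jl}v(\theta_l)$, and we set $\alpha_j:=\sum_{l\le j}\lambda_{jl}\sg(\theta_l)$. Both $e_j$ and $\alpha_j$ are functions of the first $j-1$ answers. Given these, the $j$-th answer is equivalent to
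\[
Y_j:=\pm\alpha_j+e_j\cdot\zeta .
\]
Under either sign, the past has revealed only $e_1\cdot\zeta,\dots,e_{j-1}\cdot\zeta$. So $e_j\cdot\zeta$ is conditionally a standard complex Gaussian variable, and the two conditional laws of $Y_j$ have relative entropy $4|\alpha_j|^2$.

Applying \eqref{CM} to the combination $\sum_j\bar\alpha_je_j$ gives $\sum_j|\alpha_j|^2\le\eta_m^2$ along every run. By the chain rule, the relative entropy of the two laws is at most $4\eta_m^2$. Pinsker's inequality concludes the proof.
\end{proof}

\subsection{Back to the Cauchy problem}

\begin{Theorem}\label{thm:lower}
There are constants $K_0$ and $m_0$, and a constant $c_0>0$ which depends only on $\omega$, with the following property. If $K\ge K_0$ and the integer $m$ satisfies $m_0\le m\le\min\{d-H-1,\,c_0TK^\mu\}$, then
\[
\Nc(\eps,d)\ge\frac{2^m}{10}\qquad\text{for all }\eps\le\frac M{27\,w(2K)} .
\]
\end{Theorem}

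\begin{proof}
{\bf 1.} We tune the chirp to the dispersion relation. In this step, $c$ and $C$ depend only on $\omega$. For large $\lambda$, we have $\omega'(\lambda)\ge c\lambda^{\mu/2-1}$ and $|\omega''(\lambda)|\le C\lambda^{\mu/2-2}$.

Let $X:=|k-l|^2$, where $k,l$ are independent and uniform on $\Omega$. Then $\E X\le mQ^2$ and $\operatorname{Var}X\le mQ^4$. Define $a,K_1>0$ by
\[
a^2:=\frac\pi{QT\omega'(K^2)}\le\frac{CK^{2-\mu}}T,\qquad K_1^2:=K^2-a^2\,\E X .
\]
For small $c_0$, we have $4Q^2ma^2\le K^2/2$. Hence $K_1^2+a^2|k|^2\in[K^2/2,2K^2]$ for all $k\in\Omega^*$. Taylor's formula at $K^2$ gives
\[
T\omega(K_1^2+a^2X)=\vartheta+\frac{\pi X}Q+R,\qquad\E|R|\le CTK^{\mu-4}a^4m\le\frac{Cm}{TK^\mu}\le\frac1{100},
\]
where $\vartheta$ is a real number and the last inequality again holds for small $c_0$.

{\bf 2.} Let $x'$ denote the last $m$ coordinates of $x\in\R^d$, and set
\[
g_\pm(x):=e^{i(K_1x_1-\vartheta)}\,\hh_\pm(ax'),\qquad I_\pm:=\big[\cos\big(T\omega(-\Delta)\big)\Re g_\pm\big](0).
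\]
The frequencies of $g_\pm$ have modulus at most $2K$. The noise contributes at most $\|\zz\|$ to $|I_\pm|$. The contribution of the chirp to $\pm I_\pm$ is
\[
\Re\E\Big[e^{-i(\vartheta+\pi X/Q)}\cos\big(\vartheta+\pi X/Q+R\big)\Big]\;\ge\;\frac12-\frac12\big|\E e^{-2i\pi X/Q}\big|-\frac1{100}.
\]
Now $X$ is a sum of $m$ i.i.d.\ variables, which take both values $0$ and $1$ with positive probability. So $\E e^{-2i\pi X/Q}\to0$ as $m\to\infty$. For $m\ge m_0$, we thus have $\pm I_\pm\ge0.45$ on the event $G:=\{\|\zz\|\le1/100\}$. Moreover, $\P[G]\ge1-100\cdot2^{-m}$.

{\bf 3.} Let $\delta:=M/(3w(2K))$, and take $u_1:=0$ in the case \eqref{W}. If $H=0$, take $u_0:=\delta\Re g_\pm$ and let $U^*$ be the first component of $U$. If $H\ge1$, take $u_0:=\delta K_1^{-1}\Im g_\pm$ and $U^*:=\partial_1u$. In the latter case, $\partial_1u_0=\delta\Re g_\pm$ and $\partial_hu_0=0$ for $2\le h\le H$. In both cases, the linear flow contributes $\delta I_\pm$ to $U^*(T,0)$.

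On $G$, we have $\|f\|\le3\delta$ and $\|f\|_w\le M$. If $K_0$ is large, then $\delta$ is small. Lemma \ref{lem:stab}, applied around the zero solution, gives $\sup_t\|U(t)\|\le C\delta\le M$. So $f\in\Fc_d$. Since $F$ vanishes to second order, $\|U(T)-S(T)f\|\le C\delta^2$. Consequently,
\[
\pm U^*(T,0)\ge\delta/3\qquad\text{on }G .
\]

{\bf 4.} Suppose that an algorithm has error at most $\delta/9$ and expected cost at most $L/10$ on $\Fc_d$. Each value of $f$ is obtained from one value of $\hh_\pm$. Run the algorithm, interrupt it if it asks for more than $L$ values, and otherwise return the sign of its estimate of $U^*(T,0)$. By the inequalities of Chebyshev and Markov, this finds the sign $\pm$ with probability at least $(1-\frac19-\frac1{10})\P[G]\ge\frac34$. For large $m_0$, this contradicts Proposition \ref{prop:hide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
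Define $K$ by $w(2K)=M/(27\eps)$. By \eqref{wprop}, $K\ge cK_\eps$ for small $\eps$. Apply Theorem \ref{thm:lower} with the largest admissible $m$.
\end{proof}

\begin{Corollary}\label{cor:long}
Let $\mu=1$ and $w(r)=e^{\rho r}$. There is $c_1>0$, depending only on $b$, such that
\[
\Nc(\eps,d)\ge c\,\eps^{-c_1T/\rho}\qquad\text{for small $\eps$ and all }d\ge C\log(1/\eps).
\]
In particular, if $T>2\rho/c_1$, no unbiased estimator of $U(T,x)$ has both its variance and its expected number of evaluations bounded on $\Fc_d$ by a polynomial in $d$.
\end{Corollary}

\begin{proof}
Take $K=(2\rho)^{-1}\log(M/(27\eps))$ and $m=\lfloor c_0TK\rfloor$ in Theorem \ref{thm:lower}. Averaging an estimator as in the statement would give $\Nc(\eps,d)\le Cd^C\eps^{-2}$. This fails for $d=\lceil C\log(1/\eps)\rceil$ and small $\eps$.
\end{proof}

\begin{Remark}
The data constructed above are entire, and a value of $f$ at a complex point is obtained from two values of $\hh_\pm$. So Theorem \ref{thm:lower} persists, up to a factor $2$, if such data may also be evaluated on $\C^d$, as in the Schr\"odinger estimator of \cite{HLT}.
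\end{Remark}

\section{Further nonlinear Cauchy problems}\label{sec:further}

For analytic solutions, polynomial cost requires neither the semilinear structure nor a Fourier transform. We now allow unknowns $U^1,\dots,U^p$ which are tensor fields of fixed orders on $\R^d$, and we write $D$ for the space gradient. A \emph{contraction} sums a tensor over some disjoint pairs of indices and permutes the remaining ones. We consider systems
\begin{equation}\label{sys}
\partial_tU^a=\sum_jc_{a,j}\,\Cc_{a,j}\big(D^{e_1}U^{a_1}\otimes\dots\otimes D^{e_r}U^{a_r}\big),\qquad a=1,\dots,p .
\end{equation}
The sum is finite, $c_{a,j}\in\R$, and $\Cc_{a,j}$ is a contraction. The integers $r\ge1$, $a_i$ and $e_i\in\{0,1\}$ depend on $(a,j)$. None of these depends on $d$.

For a tensor $A$, let $\tn A$ be the largest Euclidean norm of a contraction of $A$, including $A$ itself. Then, for every contraction $\Cc$,
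\begin{equation}\label{tens}
\tn{\Cc(A_1\otimes\dots\otimes A_r)}\le\tn{A_1}\cdots\tn{A_r}.
\end{equation}
For $r=2$, sum first over the pairs internal to each factor, and apply the Cauchy--Schwarz inequality to the other pairs. The general case follows by induction.

\begin{Assumption}\label{ass:an}
$U$ is a smooth solution of \eqref{sys} on $[0,T]\times\{y:|y-x|\le\rho\}$. On this set, $\tn{D^kU^a}\le Mk!\rho^{-k}$ for all $a$ and all $k\ge0$.
\end{Assumption}

A scalar function with $\|f\|_w\le M$ for $w(r)=e^{\rho r}$ obeys this bound, because $\tn{D^kf}\le\int|\xi|^k|\hat f|(d\xi)$. In this section, constants depend only on the system, $M$, $\rho$ and $T$.

\begin{Theorem}\label{thm:CK}
Let Assumption \ref{ass:an} hold, let $\phi(t)$ be a coordinate of $U(t,x)$, and let $\eps\in(0,1)$.

{\rm(i)} There is $T_0>0$, independent of $d$ and $T$, such that for $t\le T\wedge T_0$ we have $\phi(t)=\E[\Xi_t]$ and $\E[\Xi_t^2]\le C$. Here $\Xi_t$ is a weighted product of random directional derivatives of $U(0,\cdot)$ at $x$. Root mean square accuracy $\eps$ is reached with at most $C\eps^{-2}$ evaluations of $U(0,\cdot)$ on average.

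{\rm(ii)} For arbitrary $T$, the value $\phi(T)$ can be estimated with root mean square error $\eps$ from at most $C\eps^{-C}$ evaluations of $U(0,\cdot)$, in at most $Cd^C\eps^{-C}$ operations.
\end{Theorem}

\begin{proof}
{\bf 1.} Consider the scalar majorant system in one space variable $z$,
\[
\partial_tV^a=\sum_j|c_{a,j}|\prod_{i=1}^r\partial_z^{e_i}V^{a_i},\qquad V^a(0,z)=\frac M{1-z/\rho},
\]
and set $V^a_{n,k}:=\partial_t^n\partial_z^kV^a(0,0)\ge0$. Then $V^a_{0,k}=Mk!\rho^{-k}$. By the Cauchy--Kovalevskaya theorem, $V^a_{n,k}\le C^{n+k+1}(n+k)!$, with $C$ independent of $T$. The Leibniz rule gives
\begin{align}
\partial_t^{n+1}D^kU^a&=\sum_{j,\pi}c_{a,j}\,\Cc_{a,j,\pi}\Big(\bigotimes_{i}\partial_t^{n_i}D^{k_i+e_i}U^{a_i}\Big),\label{LU}\\
V^a_{n+1,k}&=\sum_{j,\pi}|c_{a,j}|\prod_iV^{a_i}_{n_i,k_i+e_i}.\label{LV}
\end{align}
Here $\pi$ runs over the $r^{n+k}$ assignments of the $n$ time derivatives and $k$ space derivatives to the $r$ factors. Factor $i$ receives $n_i$ and $k_i$ of them, and $\Cc_{a,j,\pi}$ is the resulting contraction. By \eqref{tens} and induction on $n$,
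\begin{equation}\label{maj}
\tn{\partial_t^nD^kU^a}\le V^a_{n,k}.
\end{equation}
In particular, $|\phi^{(n)}|\le C^{n+1}n!$ on $[0,T]$.

{\bf 2.} We estimate $\phi^{(n)}(0)$ by a branching mechanism. A particle carries a triple $(a,n,k)$, and one vector of $\R^d$ for each index of $D^kU^a$. The root has $k=0$ and carries the basis vectors which define the coordinate $\phi$.

A particle $(a,n+1,k)$ picks a pair $(j,\pi)$ with probability proportional to the corresponding term of \eqref{LV}. It records the sign of $c_{a,j}$ and is replaced by the children $(a_i,n_i,k_i+e_i)$. Each of its vectors goes to the child which holds the corresponding index in \eqref{LU}. For each pair of indices summed by $\Cc_{a,j,\pi}$, a new vector $Z\sim N(0,I_d)$ is drawn and placed in both slots.

A particle $(a,0,k)$ is terminal. Its value is $D^kU^a(0,x)/V^a_{0,k}$, evaluated on its vectors. For the root $(a,n,0)$, let $Y_n$ be $V^a_{n,0}$ times the product of all the signs and terminal values, with $Y_n:=0$ if $V^a_{n,0}=0$. Since $\E[Z\otimes Z]=I_d$, induction on $n$ and \eqref{LU} give $\E[Y_n]=\phi^{(n)}(0)$.

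{\bf 3.} There are exactly $n$ branchings, so at most $Cn$ Gaussian vectors are drawn. Condition on the choices $(j,\pi)$, which are independent of these vectors. Each vector occurs twice in the product of terminal values, hence four times in its square. By Wick's formula, the second moment of this product is a sum of at most $3^{Cn}$ complete contractions of unit vectors and of tensors $D^kU^a(0,x)/V^a_{0,k}$. By \eqref{tens}, each has modulus at most $1$. Therefore
\begin{equation}\label{var}
\E[Y_n^2]\le(C^{n+1}n!)^2 .
\end{equation}

The orders of the terminal derivatives add up to at most $Cn$. A mixed directional derivative of order $k$ is approximated by a difference quotient with $2^k$ points. By Assumption \ref{ass:an}, the error is at most the step times a known function of the vectors. So $Y_n$ can be computed to any prescribed accuracy with $C^{n+1}$ evaluations and $C^{n+1}d^C$ operations.

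{\bf 4.} Let $\nu$ be independent of the $Y_n$, with $\P[\nu=n]=(1-\theta)\theta^n$. We take $\theta>0$ so small that the expected cost of $Y_\nu$ is finite, and set
\[
\Xi_t:=\frac{t^\nu Y_\nu}{\nu!\,(1-\theta)\theta^\nu}.
\]
For small $t$, \eqref{var} gives $\E[\Xi_t^2]\le C$. The expectation of $\Xi_t$ is the Taylor series of $\phi$, which equals $\phi(t)$ by Step 1. This proves (i).

{\bf 5.} By Step 1, $\phi$ extends holomorphically to a neighborhood of $[0,T]$ of width $c$, where it is bounded by $C$. For a small constant $\beta$, the function $\phi(T\psi_\beta(\zeta))$ is thus holomorphic and bounded by $C$ on the disc of \eqref{psi}. Its Taylor polynomial of degree $n$, evaluated at $\zeta=1$, is within $C\varrho^{-n}$ of $\phi(T)$. This value equals
\[
\sum_{i\le n}\gamma_{i,n}\,\frac{T^i\phi^{(i)}(0)}{i!},
\]
where $\gamma_{i,n}$ is the sum of the coefficients of degree at most $n$ of $\psi_\beta^i$. The coefficients of $\psi_\beta$ are nonnegative and add up to $1$, so $\gamma_{i,n}\in[0,1]$. Take $n=\lceil C\log(2/\eps)\rceil$, and replace each $\phi^{(i)}(0)$ by an average of independent copies of $Y_i$. By \eqref{var}, $C^{n+1}\eps^{-2}$ copies suffice. This proves (ii).
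\end{proof}

\begin{Remark}
For small $T$, Assumption \ref{ass:an} is a condition on the data alone. If its bound holds at $t=0$, then \eqref{maj} holds for the formal Taylor coefficients in time. Summing the series gives a solution which satisfies the assumption, with other constants, on a time interval independent of $d$.
\end{Remark}

\section{Examples}\label{sec:ex}

\subsection{Semilinear wave equations}

The two wave equations simulated in \cite{HLT} are the case $d\le3$ of the first, and the case $d=1$ of the second, of
\[
\partial_t^2u-\Delta u+u^3+u^2=0,\qquad\partial_t^2u-\Delta u+u^3+u\,\partial_1u=0 .
\]
Both have the form \eqref{W} with $\mu=1$. For analytic data in $\Fc_d$, they are solved in $Cd\,\eps^{-C}$ operations, in every dimension and on every horizon. By Corollary \ref{cor:long}, the exponent cannot be smaller than $c_1T/\rho$. For Barron's original weight $w(r)=1+r$, accuracy $1/d$ already requires $e^{cd}$ evaluations.

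\subsection{Yang--Mills and Euler equations}

In the temporal gauge, the full Yang--Mills system on $\R^{1+d}$ reads
\[
\partial_tA_j=E_j,\qquad\partial_tE_j=\sum_i\big(\partial_iF_{ij}+[A_i,F_{ij}]\big),\qquad
\partial_tF_{ij}=\partial_iE_j-\partial_jE_i+[E_i,A_j]+[A_i,E_j].
\]
After expansion in a basis of the Lie algebra, it has the form \eqref{sys}. So does the isentropic Euler system with exponent $\gamma>1$, written for the velocity $v$ and the rescaled sound speed $\sigma$:
\[
\partial_tv=-(v\cdot D)v-\tfrac{\gamma-1}2\,\sigma D\sigma,\qquad\partial_t\sigma=-v\cdot D\sigma-\tfrac{\gamma-1}2\,\sigma\operatorname{div}v .
\]
By Theorem \ref{thm:CK}, both systems are solved at a cost polynomial in $d$ and $1/\eps$, for as long as Assumption \ref{ass:an} holds.

\subsection{Beam and Gross--Pitaevskii equations}

The equations
\[
\partial_t^2u+\Delta^2u+u^2=0,\qquad i\partial_tu=-\tfrac12\Delta u\pm|u|^2u
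\]
have $\mu=2$. For $w(r)=e^{\rho r}$, Theorem \ref{thm:main} gives a dimension-free algorithm with $\exp(C\log^2(1/\eps))$ evaluations. It also shows that $\exp(c\log^2(1/\eps))$ evaluations are necessary as soon as $d\ge\log^2(1/\eps)$. Hence no Monte Carlo method solves these equations at polynomial cost on this class of analytic data.

\end{document}
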